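\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Symplectic critical surfaces]
{Short proofs for symplectic critical surfaces in K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed symplectic surface with K\"ahler angle
$\alpha$ in a K\"ahler surface $M$. Han and Li found the
Euler-Lagrange equation of $L=\int_\Sigma\frac{1}{\cos\alpha}d\mu$
and proved that it is elliptic. We obtain both facts by completing a
square. We then show that along a critical surface the canonical
bundle of $M$ has a holomorphic section of length
$e^{1/\cos\alpha}\tan\frac{\alpha}{2}$. The equation for the K\"ahler
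angle and the count of complex points are read off from this section.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J,\omega)$ be a K\"ahler surface, with
$\omega(U,V)=\langle JU,V\rangle$, and let $F:\Sigma\to M$ be a smooth
immersion of a closed connected oriented surface, with area form
$d\mu$, normal bundle $\nu$ and mean curvature vector $H$. The
K\"ahler angle $\alpha\in[0,\pi]$ of Chern and Wolfson \cite{CW} is
given by $F^*\omega=\cos\alpha\,d\mu$. Points where $\alpha=0$ are
called complex points, and $\Sigma$ is holomorphic if all its points
are complex. Throughout, $\Sigma$ is symplectic, meaning that
$\cos\alpha>0$. We write $\{e_1,e_2\}$ for an oriented orthonormal
tangent frame, $j$ for the rotation of $T\Sigma$ with $je_1=e_2$, and
$\top$, $\bot$ for tangential and normal parts. We also put
$$
\lambda=\frac{1}{\cos\alpha},\qquad \E=H+(Jj\nabla\lambda)^\bot .
$$

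Han and Li \cite{HL} introduced the functional
$L=\int_\Sigma\lambda\,d\mu$ and named its critical points
{\bf symplectic critical surfaces}. Our main purpose is to give a
simpler proof of their basic theorem (Theorems 1.1, 2.2 and 2.3 of
\cite{HL}; numbers refer to the 2007 preprint).

\begin{theorem}\label{main}
For every smooth vector field $X$ along $F$,
\begin{equation}\label{first}
\delta_XL=-2\int_\Sigma\lambda\,\langle X,\E\rangle\,d\mu .
\end{equation}
Hence the Euler-Lagrange equation of $L$ is $\E=0$, which is the same as
\begin{equation}\label{EL}
\cos^3\alpha\,H-(J(J\nabla\cos\alpha)^\top)^\bot=0 .
\end{equation}
The principal symbol $\sigma$ of $\E$ is symmetric and satisfies
\begin{equation}\label{symbol}
|\xi|^2|X^\bot|^2\le\langle\sigma(\xi)X,X\rangle
\le\lambda^2|\xi|^2|X^\bot|^2 .
\end{equation}
In particular, (\ref{EL}) is a strongly elliptic system whenever
$\Sigma$ is written locally as a graph.
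\end{theorem}

In \cite{HL} the first variation is computed in a moving frame.
Ellipticity is proved by writing out the system for a graph and
expanding the determinant of its symbol. The simplest earlier proof
that we know is that of Han, Li and Sun \cite{HLS}, who use normal
variations and then linearize the equation component by component.
Their symbol computation is the one still quoted in recent work
\cite{Wa}. In our proof, completing a square shows that $L$ agrees to
first order with a weighted area minus a weighted integral of
$\omega$, so the variation of $\alpha$ is never computed. The same
square gives the symbol, without any linearization of the equation.

The properties of critical surfaces also have a single source. Regard
$F^*TM$ as a complex bundle of rank two with $i=J$, and let $\wedge$
between vectors be the exterior product over $\mathbb C$. Then
$e_1\wedge e_2$ is a globally defined smooth section of $F^*K_M^{-1}$,
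where $K_M$ is the canonical bundle. We denote by $\bar\nabla$ the
connections induced by the Levi-Civita connection of $M$.

\begin{theorem}\label{section}
On a symplectic critical surface, the section
$$
w=\frac{e^{\lambda}}{1+\cos\alpha}\;e_1\wedge e_2
$$
has length $e^\lambda\tan\frac\alpha2$ and satisfies
$\bar\nabla^{1,0}w=0$. Thus $\bar w$ is a holomorphic section of
$F^*K_M$.
\end{theorem}

The curvature and the degree of $F^*K_M$ then give the next two
results.

\begin{theorem}\label{angle}
On a symplectic critical surface,
\begin{equation}\label{lap}
\Delta\cos\alpha=\frac{4\sin^2\alpha-2}{\cos\alpha}|\nabla\alpha|^2
-\cos^2\alpha\sin^2\alpha\,Ric(Je_1,e_2).
\end{equation}
If $Ric=R\langle\,,\rangle$, the last term is
$-R\cos^3\alpha\sin^2\alpha$.
\end{theorem}

\begin{theorem}\label{top}
A symplectic critical surface that is not holomorphic has finitely
many complex points. If $P$ is their number, each counted with the
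order to which $\sin\alpha$ vanishes there, then
$$
\chi(\Sigma)+\chi(\nu)=c_1(M)([\Sigma])=-P .
$$
\end{theorem}

These are the corrected forms, due to Han, Li and Sun
\cite[Section 2]{HLS}, of Theorems 1.2 and 1.3 of \cite{HL}. The
preprint has $3\sin^2\alpha$ in (\ref{lap}) and extra integrals in
Theorem \ref{top}. We show by a closed example in Section 4 that those
versions are false. The earlier proofs use the Codazzi, Gauss and
Ricci equations, adapted frames that degenerate at complex points, and
a theorem of Bers. None of these is needed here. We do not discuss the
gradient flow of $L$.

Several ideas below are borrowed. The expression $\int\lambda^2\rho$
with $d\mu=\lambda\rho$ is Donaldson's energy \cite{D}, in which
$\rho$ is a fixed area form; here $\rho=F^*\omega$ moves with the
surface. Reading a symbol from the integrand along rank one directions
is the classical method of Legendre and Hadamard. For minimal
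surfaces, Theorem \ref{section} without the factor $e^\lambda$ is a
form of the holomorphicity of the twistor lift \cite{ES}, and its
consequences are the formulas of Webster \cite{We} and Wolfson
\cite{Wo}. We have not seen the integrating factor $e^\lambda$ in
earlier work.

\section{The Euler-Lagrange equation and its symbol}

By the definition of $\alpha$, a tangent vector $Y$ satisfies
\begin{equation}\label{JY}
(JY)^\top=\cos\alpha\,jY,\qquad |(JY)^\bot|=\sin\alpha\,|Y| .
\end{equation}
Therefore $(J\nabla\cos\alpha)^\top=-\cos^3\alpha\,j\nabla\lambda$,
and the left side of (\ref{EL}) is $\cos^3\alpha\,\E$.

\begin{proof}[Proof of Theorem \ref{main}]
{\it The first variation.} Let $F_t$ be a variation of $F$ with
velocity $X$. It is symplectic for small $t$. Since $L$ is invariant
under reparametrization, we may take $X$ normal. Put
$\omega_t=F_t^*\omega$, so that $d\mu_t=\lambda_t\omega_t$, and keep
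the function $\lambda=\lambda_0$ fixed. Completing the square in
$\lambda_t\,d\mu_t=\lambda_t^2\omega_t$ gives
$$
L(F_t)=2\int_\Sigma\lambda\,d\mu_t-\int_\Sigma\lambda^2\omega_t
+\int_\Sigma(\lambda_t-\lambda)^2\omega_t .
$$
The last integral is $O(t^2)$. At $t=0$, the first variation of area
\cite{Si} and Cartan's formula give
$\partial_td\mu_t=-\langle X,H\rangle d\mu$ and
$\partial_t\omega_t=d\theta$, where $\theta=\omega(X,\cdot)|_{T\Sigma}$.
By Stokes' theorem,
$$
\delta_XL=-2\int_\Sigma\lambda\langle X,H\rangle\,d\mu
+2\int_\Sigma\lambda\,d\lambda\wedge\theta .
$$
Since $d\lambda\wedge\theta=\theta(j\nabla\lambda)\,d\mu
=-\langle X,Jj\nabla\lambda\rangle\,d\mu$, this is (\ref{first}).

\smallskip
{\it The symbol.} In local coordinates, with $F_k=\partial F/\partial x^k$,
the integrand of $L$ is $\ell(F_1,F_2)\,dx^1dx^2$, where
$$
\ell(p_1,p_2)=\frac{|p_1|^2|p_2|^2-\langle p_1,p_2\rangle^2}{\omega(p_1,p_2)}
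$$
and the dependence on the point of $M$ is suppressed. Comparing
(\ref{first}) with the usual coordinate form of the Euler-Lagrange
operator, we get
$$
2\lambda\sqrt{\det g}\,\langle\E,\partial_A\rangle
=\frac{\partial^2\ell}{\partial p_k^A\partial p_l^B}\,
\frac{\partial^2F^B}{\partial x^k\partial x^l}
+\text{terms in $F$ and $dF$},
$$
where $g$ is the induced metric. The symbol is obtained by replacing
$\partial_k\partial_lF$ with $\xi_k\xi_lX$. Hence it is symmetric, and
\begin{equation}\label{LH}
2\lambda\sqrt{\det g}\,\langle\sigma(\xi)X,X\rangle
=\frac{d^2}{dt^2}\Big|_{t=0}\ell(F_1+t\xi_1X,\,F_2+t\xi_2X).
\end{equation}

Given a unit covector $\xi$ at a point, choose the coordinates so that
$F_k=e_k$ and $\xi=dx^1$ there. Put $a=\langle X,e_1\rangle$,
$b=\omega(X^\bot,e_2)$ and
$D=\omega(e_1+tX,e_2)=(1+ta)\cos\alpha+tb$. Then
$1+ta=\lambda(D-tb)$, so
$$
\ell(e_1+tX,e_2)=\frac{(1+ta)^2+t^2|X^\bot|^2}{D}
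=\lambda^2(D-2tb)+t^2\,\frac{|X^\bot|^2+\lambda^2b^2}{D}.
$$
The first summand is affine in $t$, and $D=1/\lambda$ at $t=0$. Thus
(\ref{LH}) reads
$$
\langle\sigma(\xi)X,X\rangle=|X^\bot|^2+\lambda^2b^2 .
$$
By (\ref{JY}) we have $|b|\le\sin\alpha\,|X^\bot|$, and (\ref{symbol})
follows because $1+\lambda^2\sin^2\alpha=\lambda^2$.

For a graph $F=(x^1,x^2,F^3,F^4)$, the map $X\mapsto X^\bot$ is an
isomorphism from the span of $\partial_3,\partial_4$ onto $\nu$. So
(\ref{EL}) is equivalent to the system
$\langle\E,\partial_3\rangle=\langle\E,\partial_4\rangle=0$ for
$(F^3,F^4)$. By (\ref{symbol}) its symbol is positive definite for
$\xi\ne0$.
\end{proof}

\section{The equation of the K\"ahler angle}

In this section $\Sigma$ is a symplectic critical surface and
$c=\cos\alpha$. The Hermitian product
$h=\langle\,,\rangle-i\omega$ on $F^*TM$ is complex linear in its
first argument. Both $h$ and $J$ are parallel.

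\begin{proof}[Proof of Theorem \ref{section}]
Take an oriented isothermal coordinate $z=x+iy$, with induced metric
$r^2|dz|^2$, and set
$$
u=\tfrac12(F_x-iF_y),\qquad v=\tfrac12(F_x+iF_y).
$$
From $|F_x|=|F_y|=r$ and $h(F_x,F_y)=-ir^2c$ we get
\begin{equation}\label{uv}
h(u,v)=0,\qquad |u|^2=\tfrac{1+c}{2}r^2,\qquad |v|^2=\tfrac{1-c}{2}r^2 .
\end{equation}
Put $\hat u=u/|u|^2$. As $u\wedge v=\frac i2r^2e_1\wedge e_2$, we have
$iw=e^\lambda\hat u\wedge v$. In particular
$|w|=e^\lambda|v|/|u|=e^\lambda\tan\frac\alpha2$.

The tangent vectors are $Y=\zeta u+\bar\zeta v$ with $\zeta\in\mathbb C$,
and $j$ replaces $\zeta$ by $i\zeta$. By (\ref{JY}),
$$
(JjY)^\bot=JjY+cY=-(1-c)\zeta u+(1+c)\bar\zeta v .
$$
For $Y=\nabla\lambda$ we have $\zeta=2\lambda_{\bar z}/r^2$. Since
$\bar\nabla_xF_y=\bar\nabla_yF_x$ and
$\bar\nabla_xF_x+\bar\nabla_yF_y=r^2H$, the equation $\E=0$ becomes
\begin{equation}\label{CR}
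\bar\nabla_{\bar z}u=\bar\nabla_zv=\tfrac14r^2H
=\tfrac{1-c}{2}\lambda_{\bar z}\,u-\tfrac{1+c}{2}\lambda_z\,v .
\end{equation}
Differentiating $h(\hat u,u)=1$ now gives
$$
h(\bar\nabla_z\hat u,u)=-h(\hat u,\bar\nabla_{\bar z}u)
=-\tfrac{1-c}{2}\lambda_z .
$$
So $\bar\nabla_z\hat u+\frac{1-c}{2}\lambda_z\hat u$ lies in the complex
line orthogonal to $u$. This line contains $v$, so the exterior
product of that vector with $v$ is zero. With (\ref{CR}) we conclude that
$$
\bar\nabla_z(\hat u\wedge v)
=-\Big(\frac{1-c}{2}+\frac{1+c}{2}\Big)\lambda_z\,\hat u\wedge v
=-\lambda_z\,\hat u\wedge v,
$$
that is, $\bar\nabla_zw=0$. The computation is valid at complex points
as well.

Finally, the metric identifies the conjugate of $F^*K_M^{-1}$ with
$F^*K_M$, and $\bar\nabla^{0,1}\bar w=0$. On a Riemann surface the
$(0,1)$ part of any connection on a complex line bundle defines a
holomorphic structure, by the $\bar\partial$-Poincar\'e lemma
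\cite{GH}. For this structure $\bar w$ is holomorphic.
\end{proof}

The zeros of $w$ are the complex points. Hence either $\Sigma$ is
holomorphic or they are finite in number.

\begin{proof}[Proof of Theorem \ref{angle}]
If $\Sigma$ is holomorphic, both sides vanish. Otherwise we work where
$w\neq0$ and write $\bar\nabla w=\eta\otimes w$. The form $\eta$ has
type $(0,1)$ and $\eta+\bar\eta=d\log|w|^2$, so
$\eta=\bar\partial\log|w|^2$. The curvature of $K_M^{-1}$, multiplied
by $i$, is the Ricci form $Ric(J\cdot,\cdot)$. As
$i\,d\eta=\Delta\log|w|\,d\mu$, this says
\begin{equation}\label{PL}
\Delta\log|w|=Ric(Je_1,e_2).
\end{equation}
Now $\log|w|=f(c)$, where
$$
f(c)=\frac1c+\frac12\log\frac{1-c}{1+c},\qquad
f'=-\frac{1}{c^2(1-c^2)},\qquad
\frac{f''}{f'}=\frac{4c^2-2}{c(1-c^2)} .
$$
Substituting into $f'\Delta c+f''|\nabla c|^2=Ric(Je_1,e_2)$ and using
$|\nabla c|^2=(1-c^2)|\nabla\alpha|^2$, we obtain (\ref{lap}). Near a
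complex point the coefficient of $|\nabla\alpha|^2$ is nonzero and the
other terms are smooth. So $|\nabla\alpha|^2$ extends smoothly, and
(\ref{lap}) holds there too. In the Einstein case
$Ric(Je_1,e_2)=R\cos\alpha$.
\end{proof}

\begin{corollary}\label{KE}
Let $Ric=R\langle\,,\rangle$. If $R>0$, then $\Sigma$ is holomorphic.
If $R=0$, then $\alpha$ is constant and $H=0$.
\end{corollary}

\begin{proof}
Assume $w\not\equiv0$. At a maximum of $|w|$, (\ref{PL}) gives $R\le0$.
If $R=0$, the strong maximum principle makes $|w|$ constant. Then
$\alpha$ is constant, and $H=\E=0$.
\end{proof}

For $R=0$ one cannot conclude that $\alpha=0$. The flat torus
$z\mapsto(2z,\bar z)$ in $(\mathbb C/\mathbb Z[i])^2$ is critical and
has $\cos\alpha=3/5$.

\begin{remark}
The same argument applies to the functionals
$L_\beta=\int_\Sigma\lambda^\beta d\mu$, $\beta\geq0$, of \cite{HLS}.
The expansion
$\lambda_t^{\beta+1}=(\beta+1)\lambda^\beta\lambda_t-\beta\lambda^{\beta+1}+O(t^2)$
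replaces the square and gives the equation
$H+\beta(Jj\nabla\lambda)^\bot=0$. Theorem \ref{section} then holds
with $e^{\beta\lambda}$ in place of $e^\lambda$.
\end{remark}

\section{Topology of critical surfaces}

\begin{proof}[Proof of Theorem \ref{top}]
The holomorphic section $\bar w$ is not identically zero, and it
vanishes to the same order as $\sin\alpha$. The degree of a line bundle
is the number of zeros of such a section. Hence
$P=\deg F^*K_M=-c_1(M)([\Sigma])$.

The other equality is the adjunction formula, which holds for every
symplectic immersion. Indeed, for $0\le t\le1$ consider the bundle maps
$T\Sigma\to F^*TM$ given by
$$
Y=\zeta u+\bar\zeta v\ \longmapsto\
\zeta u+t\bar\zeta v=\tfrac{1+t}{2}\,Y-\tfrac{1-t}{2}\,JjY .
$$
They are injective by (\ref{uv}), so their cokernels are isomorphic as
oriented plane bundles. At $t=1$ the cokernel is $\nu$. At $t=0$ the
map is complex linear, and the cokernel has degree
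$c_1(M)([\Sigma])-\chi(\Sigma)$.
\end{proof}

We end with the example announced in the introduction. It is not used
in any of the proofs above. The method of deforming a stable surface
together with the ambient metric goes back to work on minimal surfaces
\cite{A,Lee}; compare the openness theorem in \cite{HLS}.

\begin{proposition}\label{example}
There is a closed symplectic critical surface with nonconstant
K\"ahler angle in a compact K\"ahler-Einstein surface.
\end{proposition}

\begin{proof}
Let $S$ be a closed oriented surface of genus at least two. Let
$g_\tau$ be a smooth path of metrics of curvature $-1$ on $S$ that
represent distinct points of Teichm\"uller space. The products
$M_\tau=(S,g_0)\times(S,g_\tau)$ are K\"ahler-Einstein. The diagonal
$\Sigma_0\subset M_0$ is holomorphic and totally geodesic, and it is
critical both for $L$ and for the area. Since $L\ge\text{Area}$, with
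equality at $\Sigma_0$, the second variation formula for area
\cite{Si} gives, for normal $X$,
$$
\delta^2_XL\ \ge\ \delta^2_X\text{Area}
=\int_{\Sigma_0}\Big(|\nabla^\bot X|^2+\frac12|X|^2\Big)d\mu .
$$
Write nearby surfaces as normal graphs over $\Sigma_0$. The linearized
Euler-Lagrange operator at $\Sigma_0$ is self-adjoint, injective by
this inequality, and elliptic by Theorem \ref{main}. It is therefore an
isomorphism $C^{2,1/2}(\nu)\to C^{0,1/2}(\nu)$. For small $\tau$, the
implicit function theorem and elliptic regularity give a smooth
critical surface $\Sigma_\tau\subset M_\tau$ that is $C^2$ close to
$\Sigma_0$.

If $\Sigma_\tau$ were holomorphic, it would be the graph of a conformal
diffeomorphism $(S,g_0)\to(S,g_\tau)$ isotopic to the identity. This is
impossible for $\tau\ne0$. Theorem \ref{top} then gives
$P=-2\chi(S)>0$. So $\alpha$ vanishes somewhere, but not everywhere.
\end{proof}

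On this surface $\sin^2\alpha\,|\nabla\alpha|^2\not\equiv0$, so the
coefficient $4$ in (\ref{lap}) cannot be replaced by $3$. The integrals
in Theorems 1.3 and 1.5 of the preprint \cite{HL} are positive on it,
whereas Theorem \ref{top} would force them to vanish. It also
contradicts the equality case of Theorem 1.4 there, and the constancy
of $\alpha$ asserted in the abstract of the journal version.

\begin{thebibliography}{HLS}

\bibitem[A]{A} C. Arezzo, Minimal surfaces and deformations of
holomorphic curves in K\"ahler-Einstein manifolds, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4) 29 (2000), 473--481.

\bibitem[CW]{CW} S. S. Chern and J. Wolfson, Minimal surfaces by moving
frames, Amer. J. Math. 105 (1983), 59--83.

\bibitem[D]{D} S. K. Donaldson, Moment maps and diffeomorphisms, Asian
J. Math. 3 (1999), 1--15.

\bibitem[ES]{ES} J. Eells and S. Salamon, Twistorial construction of
harmonic maps of surfaces into four-manifolds, Ann. Scuola Norm. Sup.
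Pisa Cl. Sci. (4) 12 (1985), 589--640.

\bibitem[GH]{GH} P. Griffiths and J. Harris, Principles of Algebraic
Geometry, Wiley, 1978.

\bibitem[HL]{HL} X. Han and J. Li, Symplectic critical surfaces in
K\"ahler surfaces, arXiv:0711.2211; J. Eur. Math. Soc. 12 (2010),
505--527.

\bibitem[HLS]{HLS} X. Han, J. Li and J. Sun, The deformation of
symplectic critical surfaces in a K\"ahler surface-I, arXiv:1504.04138.

\bibitem[Le]{Lee} Y.-I. Lee, The deformation of Lagrangian minimal
surfaces in K\"ahler-Einstein surfaces, arXiv:math/9812081.

\bibitem[Si]{Si} L. Simon, Lectures on Geometric Measure Theory,
Australian National University, 1983.

\bibitem[Wa]{Wa} W. Wang, Finite-time singularities of the
$L_\beta$-gradient flow in a K\"ahler surface, arXiv:2611.28821.

\bibitem[We]{We} S. Webster, Minimal surfaces in a K\"ahler surface,
J. Differential Geom. 20 (1984), 463--470.

\bibitem[Wo]{Wo} J. Wolfson, Minimal surfaces in K\"ahler surfaces and
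Ricci curvature, J. Differential Geom. 29 (1989), 281--294.

\end{thebibliography}

\end{document}
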